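\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Optimal bounds for effective subgroups]{Optimal bounds for effective subgroups of the fundamental group of an affine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

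\begin{abstract}
Let $C$ be a smooth affine curve over an algebraically closed field of characteristic $p>0$, and let $D\to C$ be a finite \'etale cover with $D$ hyperbolic. We find the exact threshold, in terms of Swan conductors, up to which all embedding problems for $\pi_1(C)$ become solvable over $D$. This gives optimal bounds for the relative rank of the kernel, with no condition on ramification. In Kumar's theorem on $p$-cyclic covers of the affine line, the hypothesis on upper jumps turns out to be superfluous exactly when $p\ge5$.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p>0$. The finite quotients of $\pi_1(C)$ were determined by Raynaud \cite{Ra94} and Harbater \cite{Ha94}. Finer information is carried by the finite embedding problems $\cE=(\alpha:\pi_1(C)\to G,\ \phi:\Gamma\to G)$; terminology is collected at the end of this section. Pop \cite[Theorem B]{Po95} and Harbater \cite[Corollary 4.6]{Ha03} proved that $\cE$ has a proper solution when $H=\ker\phi$ is a quasi-$p$ group. For other kernels there may be none, and one looks for a solution over a cover of $C$.

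\begin{df}[\cite{Ku}]
The problem $\cE$ \emph{restricts} to an open subgroup $\Pi\subset\pi_1(C)$ if $\alpha(\Pi)=G$. If in addition $(\alpha|_\Pi,\phi)$ has a proper solution, then $\Pi$ is \emph{effective} for $\cE$.
\end{df}

Write $\Pi=\pi_1(D)$, let $Z\to X$ be the smooth completion of $D\to C$, and put $n_D=2g_Z+\#(Z\setminus D)-1$. Let $\mu=\mu(\cE)$ be the relative rank of $H/p(H)$ in $\Gamma/p(H)$.

Harbater and Stevenson \cite{HS} obtained effective subgroups from covers with many points at infinity. Bary-Soroker and Kumar \cite{BK} found effective subgroups of index $p$. Kumar \cite{Ku} asked whether a lower bound on $g_Z$ or $n_D$ suffices for effectiveness. His main result concerns normal subgroups of index $p$ in $\pi_1(\Aff^1)$. Such a subgroup is effective if $g_Z\ge\mu$ and the upper jump of $Z\to\PP^1$ is not an upper jump of the $G$-cover \cite[Proposition 17, Corollary 19]{Ku}. On other curves he treats $p$-cyclic covers pulled back from the line \cite[Corollary 23]{Ku}. Kumar and Mandal \cite{KM} studied abelian kernels by means of generalized Picard groups. In \cite[Theorem 4.2]{KM} they use Kumar's result in the form $2g_Z\ge\mu$, still under the hypothesis on jumps.

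We give optimal bounds for arbitrary curves and open subgroups, without a hypothesis of this kind. For $x\in X\setminus C$ let $c_x$ be the least total length of the set
\[
\{u>0:\ \alpha(I^u\cap\Pi)\ne\alpha(I^u)\},
\]
as $I\subset\pi_1(C)$ runs over the inertia groups at $x$. It measures the wild ramification of the $G$-cover that is absorbed by $D$, and it is at most the highest upper jump of $Z\to X$ at $x$.

\begin{thm}\label{bounds}
Suppose that $\cE$ restricts to an open subgroup $\Pi=\pi_1(D)$ of index $d$ in $\pi_1(C)$. Then $\Pi$ is effective in each of the following cases.
\begin{enumerate}
\item $n_D\ge2$ and $\mu\le n_D-n_C-\sum_xc_x$.
\item $\mu\le\frac{p-2}{p-1}(n_D-n_C)-1$. The term $-1$ may be omitted if $C\not\cong\Aff^1$.
\item $\mu\le(d-1)(n_C-1)$.
\end{enumerate}
\end{thm}

For odd $p$, part (2) answers Kumar's question. Its coefficient cannot be increased for any $C$, and the bound itself is sharp for $\Aff^1$ and $\Gm$. For $p=2$ and $C=\Aff^1$, no lower bound on $n_D$ in terms of $\mu$ suffices (Proposition \ref{sharp}). In Kumar's theorem the hypothesis on jumps can be deleted if $p\ge5$ and cannot be deleted if $p=2$ or $3$.

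These bounds come from an exact threshold. Call a $\pi_1(C)$-module $M$ over $\FF_\ell$, $\ell\ne p$, \emph{$\alpha$-admissible} if $M\ne0$ and $\ker\alpha$ acts on it through a group of order prime to $p$. Put
\[
\kappa(\Pi,\alpha)=n_D-n_C-\sup_M\frac{\Sw_C(M)-\Sw_D(M)}{\dim M},
\]
where $M$ runs over the $\alpha$-admissible modules and $\Sw$ is the total Swan conductor. The \emph{deficiency} of $\cE$ is the least number of elements which, together with the image of some weak solution modulo $p(H)$, generate $\Gamma/p(H)$. It is at most $\mu(\cE)$.

\begin{thm}\label{threshold}
Let $\alpha:\pi_1(C)\to G$ be an epimorphism onto a finite group, and let $\Pi=\pi_1(D)$ be an open subgroup with $\alpha(\Pi)=G$ and $n_D\ge2$. For an integer $\nu\ge0$ the following are equivalent.
\begin{enumerate}
\item $\Pi$ is effective for every embedding problem $(\alpha,\phi)$ of deficiency at most $\nu$.
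\item $\nu\le\kappa(\Pi,\alpha)$.
\end{enumerate}
\end{thm}

The condition $n_D\ge2$ excludes only $D\cong\Aff^1$ and $D\cong\Gm$. We do not know whether it is needed.

The proof counts solutions along a chief series, in the manner of Gasch\"utz \cite{Ga}. Abelian chief factors are handled by the Grothendieck--Ogg--Shafarevich formula, following Serre \cite{Se90}. The main point is that the same inequalities control the non-abelian chief factors. If $S$ is a non-abelian simple group of order prime to $p$, then covers with group in $\Out(S)$ have cyclic inertia. They therefore lift to characteristic zero by the Oort conjecture, proved by Obus--Wewers \cite{OW} and Pop \cite{Po14}. We combine this with results on generation that depend on the classification of finite simple groups.

Section \ref{groups} contains the group theory and Section \ref{lifting} the lifting argument. Theorem \ref{threshold} is proved in Section \ref{solving} and Theorem \ref{bounds} in Section \ref{general}. Section \ref{line} treats the affine line, and Section \ref{examples} shows that the bounds are optimal.

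\begin{notation}
Curves are smooth and connected, and homomorphisms are continuous. For an affine curve $U$ of genus $g$ with $r$ points at infinity, $n_U=2g+r-1$.

A \emph{lift} of $\rho:\Sigma\to B$ along an epimorphism $Y\to B$ is a homomorphism $\Sigma\to Y$ inducing $\rho$. An \emph{embedding problem} $(\alpha,\phi)$ is a pair of epimorphisms onto $G$ as above, with $\Gamma$ finite. Its \emph{weak solutions} are the lifts of $\alpha$ to $\Gamma$, and its \emph{proper solutions} are the surjective lifts.

The Sylow $p$-subgroups of $H$ generate the subgroup $p(H)$, and $H$ is \emph{quasi-$p$} if $H=p(H)$. The \emph{relative rank} \cite{Ha99} of a normal subgroup $H\subset\Gamma$ is the least size of a set $E\subset H$ such that $\langle E,\Delta\rangle=\Gamma$ for every subgroup $\Delta$ with $H\Delta=\Gamma$.

A \emph{module} is a finite-dimensional continuous representation over $\FF_\ell$ for some prime $\ell\ne p$. We write $z(\Sigma,M)$ for the dimension of the space $Z^1(\Sigma,M)$ of cocycles. Let $I$ be an inertia group at a point $x$ at infinity of $U$, with upper ramification filtration $I^u$. For a $\pi_1(U)$-module $M$,
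\[
\Sw_x(M)=\int_0^\infty\codim M^{I^u}\,du,\qquad \Sw_U(M)=\sum_x\Sw_x(M).
\]
\end{notation}

\section{Group theory results}\label{groups}

The fundamental group of an affine curve $U$ is projective \cite{Se90}. Since $z=\dim M-\dim H^0+\dim H^1$, the Grothendieck--Ogg--Shafarevich formula \cite{Ra65} reads
\begin{equation}\label{GOS}
z(\pi_1(U),M)=n_U\dim M+\Sw_U(M).
\end{equation}
In particular,
\begin{equation}\label{kappa}
\kappa(\Pi,\alpha)=\inf_{M\ \alpha\text{-admissible}}\frac{z(\Pi,M)-z(\pi_1(C),M)}{\dim M}.
\end{equation}

Let $\cF$ be the class of free profinite products of finitely many groups, each of which is $\hat\ZZ$ or the fundamental group of an affine $k$-curve. It is closed under passage to open subgroups, by the Kurosh theorem \cite[Theorem 9.1.9]{RZ}. Its members are projective, and their maximal prime-to-$p$ quotients are finitely generated \cite[XIII, 2.12]{SGA1}.

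On $\cF$ the function $z$ is additive over free products. It is also additive in short exact sequences of modules, because $H^2$ vanishes. For $\Sigma'$ open in $\Sigma$, Shapiro's lemma gives
\begin{equation}\label{shapiro}
z(\Sigma',M)-\dim M=z(\Sigma,\Ind_{\Sigma'}^\Sigma M)-[\Sigma:\Sigma']\dim M.
\end{equation}

\begin{lm}\label{indep}
Let $Q\to G$ be an epimorphism of finite groups with kernel of order prime to $p$. Let $\lambda,\lambda':\pi_1(U)\to Q$ lift the same homomorphism to $G$. Then $z(\pi_1(U),\lambda^*M)=z(\pi_1(U),\lambda'^*M)$ for every $Q$-module $M$.
\end{lm}

\begin{proof}
A wild inertia group is a pro-$p$ group, so by Sylow's theorem the restrictions of $\lambda$ and $\lambda'$ to it are conjugate under the kernel. Hence the Swan conductors agree, and \eqref{GOS} applies.
\end{proof}

We use the following consequences of the classification.

\begin{thm}\label{simple}
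Let $S$ be a non-abelian finite simple group of order prime to $p$ (so $p$ is odd), and let $S\subset L\subset\Aut(S)$.
\begin{enumerate}
\item $\Out(S)$ has a normal $p$-complement and cyclic Sylow $p$-subgroups, say of order $p^h$. For $0\le j\le h$ let $S_j$ be the centralizer in $S$ of the subgroup of order $p^j$ in a fixed Sylow $p$-subgroup of $\Aut(S)$, and put $S_{h+1}=1$. Then $[S_j:S_{j+1}]\ge4$.
\item $|\Out(S)|\le|S|/30$.
\item $L$ is generated by three elements, and by two unless $L/S$ maps onto $(\ZZ/2\ZZ)^3$.
\item If $L$ is generated by $m$ elements and $g_1,\dots,g_m$ generate $L/S$, then at least half of the $|S|^m$ tuples of preimages of $g_1,\dots,g_m$ generate $L$.
\end{enumerate}
\end{thm}

Parts (2), (3) and (4) are proved in \cite{Qu}, \cite{DVL} and \cite{DL} respectively. For (1), see \cite[2.5.12, 4.9.1, 7.1.2]{GLS}. If $h>0$, then $S$ is of Lie type and the Sylow subgroup consists of field automorphisms. The $S_j$ are then subfield subgroups, which decrease strictly, and $|S_h|\ge6$. For $j<h$ the index $[S_j:S_{j+1}]$ is $1$ modulo $p$ by coprime action, so it is at least $4$.

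Fix such an $S$, a finite group $Q$, and an epimorphism $\Sigma\to Q$ with $\Sigma\in\cF$ and kernel $K$. A \emph{type} $y$ is a subgroup $Q_y\subset Q$ together with a homomorphism $\beta_y:Q_y\to\Out(S)$. Write $y\le y'$ if $Q_y\subset Q_{y'}$ and $\beta_{y'}$ extends $\beta_y$. Let $\Sigma_y\subset\Sigma$ be the preimage of $Q_y$, and let $L_y\subset\Aut(S)$ be the preimage of $\beta_y(Q_y)$.

An epimorphism $\epsilon:K\to S$ has type $y$ if $\Sigma_y$ is the normalizer of $\ker\epsilon$ and conjugation on $K/\ker\epsilon=S$ induces $\beta_y$. We consider three finite numbers:
\begin{itemize}
\item $e_\Sigma(y)$, the number of epimorphisms $K\to S$ of type $y$;
\item $a_\Sigma(y)$, the number of lifts of $\Sigma_y\to Q_y\to\Out(S)$ to $\Aut(S)$;
\item $s_\Sigma(y)$, the number of those lifts whose image is $L_y$.
\end{itemize}

\begin{lm}\label{types}
\begin{enumerate}
\item Let $\Gamma\to Q$ be an epimorphism whose kernel $A\cong S^n$ is a minimal normal subgroup. Let $y_0$ be the type of a projection $A\to S$, defined with $\Gamma$ in place of $\Sigma$. Then $[Q:Q_{y_0}]=n$, and $\Sigma\to Q$ has a surjective lift to $\Gamma$ if and only if $e_\Sigma(y_0)>0$.
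\item There are integers $t(y)\ge0$, independent of $\Sigma$, such that
\[
s_\Sigma(y)=t(y)+\sum_{y'\ge y}e_\Sigma(y').
\]
\end{enumerate}
\end{lm}

\begin{proof}
(1) The group $Q$ permutes the factors of $A$ transitively, which gives the index. A surjective lift maps $K$ onto $A$, and its composite with the projection has type $y_0$.

Conversely, let $\epsilon$ have type $y_0$, and let $K'$ be the intersection of the $n$ conjugates of $\ker\epsilon$. Then $\Sigma/K'$ is an extension of $Q$ by $S^n$. Choose representatives $q_1,\dots,q_n$ of $Q/Q_{y_0}$ and use them to identify the factors with $S$. The outer action of $q\in Q$ then sends the $j$th factor to the $i$th by $\beta_{y_0}(q_i^{-1}qq_j)$, where $qq_j\in q_iQ_{y_0}$. The same description holds for $\Gamma$. An extension with centreless kernel is determined by its outer action, so $\Sigma/K'\cong\Gamma$ over $Q$.

(2) A lift $\lambda$ with image $L_y$ maps $K$ onto a normal subgroup of $S$. The lifts with $\lambda(K)=1$ factor through $Q_y$; let $t(y)$ be their number. If $\lambda(K)=S$, then $\epsilon=\lambda|_K$ has type $\ge y$ and $\lambda$ is the conjugation action on $K/\ker\epsilon$. Conversely, that action defines such a lift for every $\epsilon$ of type $\ge y$.
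\end{proof}

\section{Lifting results}\label{lifting}

In this section $B$ is a finite group with a normal $p$-complement and cyclic Sylow $p$-subgroups. We use the Oort conjecture \cite{OW,Po14} together with the local-global principle \cite[\S3]{Ob}, in the following form: a faithful action of a finite group on a smooth projective $k$-curve, with cyclic stabilizers, lifts to a smooth projective curve over a complete discrete valuation ring $R$ of characteristic zero with residue field $k$.

\begin{pro}\label{oort}
Let $U$ be an affine curve and $\rho:\pi_1(U)\to B$ a homomorphism. There are elements $\tau_1,\dots,\tau_b\in B$ of $p$-power order with the following property. For every epimorphism of finite groups $Y\to B$ whose kernel $T$ has order prime to $p$, the number of lifts of $\rho$ to $Y$ is
\[
|T|^{n_U}\prod_{i=1}^b\,[T:C_T(\tilde\tau_i)],
\]
where $\tilde\tau_i\in Y$ is a preimage of $\tau_i$ of $p$-power order.
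\end{pro}

\begin{proof}
We may assume that $\rho$ is onto. Let $W\to U$ be the corresponding $B$-cover and $\overline W$ its smooth completion. An inertia group is an extension of a cyclic prime-to-$p$ group by a cyclic $p$-group, and it has a normal $p$-complement. It is therefore cyclic. So $\overline W$ lifts, with its action, to a curve $\mathcal W$ over some $R$.

Let $w\in\overline W\setminus W$. Its stabilizer $\langle g\rangle$ acts on $\hat{\mathcal O}_{\mathcal W,w}=R[[u]]$. If $g\ne1$, the reduction of $g(u)-u$ is non-zero and vanishes at $u=0$. By Weierstrass preparation, after enlarging $R$, there is a section through $w$ fixed by $g$. If $g'\ne1$ is an element of $\langle g\rangle$ of order prime to $p$, the reduction of $g'(u)-u$ has a simple zero. So $g'$ fixes no other point of the residue disc.

Choose such sections $B$-equivariantly through all points of $\overline W\setminus W$, and let $W'$ be their complement in the geometric generic fibre. All stabilizers of points of $W'$ are then $p$-groups.

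By Grothendieck's specialization theorem \cite[XIII]{SGA1}, restriction from the complement of the sections in $\mathcal W$ identifies the prime-to-$p$ Galois covers of $W$ with those of $W'$. This identification is compatible with $B$. The lifts of the elements of $B$ to the maximal prime-to-$p$ covers of $W$ and of $W'$ therefore form isomorphic extensions of $B$. The first extension is a quotient of $\pi_1(U)$ through which every lift of $\rho$ factors. The second is the analogous quotient of the orbifold fundamental group of $W'/B$.

The curve $W'/B$ has the same genus and number of punctures as $U$. By Riemann's existence theorem its orbifold fundamental group is the profinite completion of
\[
F_{n_U}*\langle\tau_1\rangle*\dots*\langle\tau_b\rangle,
\]
where $F_{n_U}$ is free and the $\tau_i$ generate stabilizers of points of $W'$. A lift amounts to arbitrary preimages of the images of the free generators, together with preimages of the $\tau_i$ of $p$-power order. By Sylow's theorem the latter form one $T$-conjugacy class for each $i$.
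\end{proof}

Let $p^h$ be the order of a Sylow $p$-subgroup of $B$. Choose one-dimensional $B$-modules $\xi_0,\dots,\xi_h$ such that an element of $p$-power order acts trivially on $\xi_j$ exactly when its order divides $p^j$. They exist over $\FF_\ell$ when $\ell\equiv1\pmod{p^h}$, since $B$ maps onto its Sylow $p$-subgroup. Their restrictions to a subgroup of $B$ have the same property.

\begin{cor}\label{count}
Let $Y\to B$ and $T$ be as above. Let $T_j$ be the centralizer in $T$ of the subgroup of order $p^j$ in a fixed Sylow $p$-subgroup of $Y$, and put $T_{h+1}=1$. For $\Sigma\in\cF$, the number of lifts to $Y$ of a homomorphism $\Sigma\to B$ is
\[
\prod_{j=0}^h\,[T_j:T_{j+1}]^{z(\Sigma,\xi_j)}.
\]
\end{cor}

\begin{proof}
Both quantities are multiplicative over free products, and both equal $|T|$ for $\Sigma=\hat\ZZ$. Let $\Sigma=\pi_1(U)$. Proposition \ref{oort}, applied to $\xi_j\rtimes B\to B$, gives
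\[
z(\Sigma,\xi_j)=n_U+\#\{i:\tau_i\text{ has order}>p^j\}.
\]
In the displayed product the term $n_U$ contributes $|T|^{n_U}$. An element $\tau_i$ of order $p^m$ contributes $[T:T_m]=[T:C_T(\tilde\tau_i)]$.
\end{proof}

\begin{cor}\label{half}
Let $S$ and $L$ be as in Theorem \ref{simple}, and let $\rho:\pi_1(U)\to L/S$ be an epimorphism with $n_U\ge2$. Then at least half of the lifts of $\rho$ to $L$ are surjective.
\end{cor}

\begin{proof}
Put $m=n_U$ and $B=L/S$. If $B$ maps onto $(\ZZ/2\ZZ)^3$, then $m\ge3$ because $p$ is odd. So $L$ is generated by $m$ elements, by Theorem \ref{simple}(3).

Take the $\tau_i$ of Proposition \ref{oort}. Map $\Omega=F_m*\langle\tau_1\rangle*\dots*\langle\tau_b\rangle$ onto $B$, sending the free generators to generators of $B$. For each $Y\subset L$ with $YS=L$, the maps $\Omega\to B$ and $\rho$ have the same number of lifts to $Y$. The image of any lift is such a $Y$. By M\"obius inversion the two maps have the same number of surjective lifts to $L$. For $\Omega$, at least half of the lifts are surjective already on $F_m$, by Theorem \ref{simple}(4).
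\end{proof}

\section{Comparing groups and solving embedding problems}\label{solving}

\begin{pro}\label{compare}
Let $\Gamma\to Q$ be an epimorphism of finite groups whose kernel $A$ is a minimal normal subgroup of order prime to $p$. Let $\Pi=\pi_1(D)$ with $n_D\ge2$, and let $\Phi\in\cF$. Suppose given epimorphisms $\Pi\to Q$ and $\Phi\to Q$ such that
\[
\delta(M):=z(\Pi,M)-z(\Phi,M)\ge0\quad\text{for every $Q$-module $M$.}
\]
If $\Phi\to Q$ has a surjective lift to $\Gamma$, then so does $\Pi\to Q$.
\end{pro}

\begin{proof}
Suppose first that $A$ is abelian, so that it is a simple $Q$-module over some $\FF_\ell$. For $\Sigma=\Pi$ or $\Phi$ there are $\ell^{z(\Sigma,A)}$ lifts, since $\Sigma$ is projective. The image of a non-surjective lift is a complement to $A$, and each complement is the image of exactly one lift. As $\delta(A)\ge0$, the group $\Pi$ has at least as many surjective lifts as $\Phi$.

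Now let $A\cong S^n$ with $S$ non-abelian simple, and let $y_0$ be as in Lemma \ref{types}. We know that $e_\Phi(y_0)>0$ and must show that $e_\Pi(y_0)>0$.

Choose $\xi_0,\dots,\xi_h$ for $B=\Out(S)$. For a type $y$, view them as $Q_y$-modules through $\beta_y$, and put $M_j(y)=\Ind_{Q_y}^Q\xi_j$. By \eqref{shapiro},
\[
\delta_j(y):=z(\Pi_y,\xi_j)-z(\Phi_y,\xi_j)=\delta(M_j(y)).
\]
If $y\ge y_0$, then $M_j(y)$ is a submodule of $M_j(y_0)$. Since $\delta$ is additive and non-negative, $0\le\delta_j(y)\le\delta_j(y_0)$.

\emph{Case 1: $\delta_j(y_0)=0$ for all $j$.} Let $y\ge y_0$, so that all $\delta_j(y)$ vanish. By Corollary \ref{count}, the groups $\Pi_y$ and $\Phi_y$ have the same number of lifts to each $Y\subset L_y$ with $YS=L_y$. M\"obius inversion gives $s_\Pi(y)=s_\Phi(y)$. By Lemma \ref{types}(2) and descending induction on $y$, we get $e_\Pi(y_0)=e_\Phi(y_0)>0$.

\emph{Case 2: $\delta_j(y_0)>0$ for some $j$.} Corollary \ref{count} gives, for every type $y$,
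\begin{equation}\label{all}
a_\Sigma(y)=\prod_{j=0}^h[S_j:S_{j+1}]^{z(\Sigma_y,\xi_j)}.
\end{equation}
Put $a=a_\Pi(y_0)>0$. By Theorem \ref{simple}(1),
\begin{equation}\label{est1}
t(y_0)\le s_\Phi(y_0)\le a_\Phi(y_0)\le a/4.
\end{equation}
The group $\Pi_{y_0}$ is $\pi_1(U)$ for a cover $U\to D$, and $n_U\ge n_D\ge2$. So Corollary \ref{half} gives
\begin{equation}\label{est2}
s_\Pi(y_0)\ge a/2.
\end{equation}

It remains to bound the contribution of the types $y>y_0$, which exist only if $n\ge2$. For such a $y$, the module $M=M_j(y_0)/M_j(y)$ has dimension $n-[Q:Q_y]\ge n/2$. By \eqref{shapiro} and \eqref{GOS},
\[
z(\Pi_{y_0},\xi_j)-z(\Pi_y,\xi_j)=z(\Pi,M)-\dim M\ge(n_D-1)\dim M\ge n/2.
\]
Hence $a_\Pi(y)\le|S|^{-n/2}a$, by \eqref{all}.

If $y$ is minimal among the types above $y_0$, then $Q_y=\langle Q_{y_0},q\rangle$ for one of $n-1$ fixed coset representatives $q$, and $y$ is determined by $q$ and $\beta_y(q)$. So there are at most $(n-1)|\Out(S)|$ minimal types. Each type above $y_0$ lies above or equals a minimal one, and $\sum_{y'\ge y}e_\Pi(y')\le a_\Pi(y)$. Theorem \ref{simple}(2) and $|S|\ge60$ now give
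\begin{equation}\label{est3}
\sum_{y>y_0}e_\Pi(y)\le(n-1)\,|\Out(S)|\,|S|^{-n/2}a\le a/30.
\end{equation}
Combining \eqref{est1}, \eqref{est2} and \eqref{est3} with Lemma \ref{types}(2), we obtain
\[
e_\Pi(y_0)\ge\left(\tfrac12-\tfrac14-\tfrac1{30}\right)a>0.\qedhere
\]
\end{proof}

For the converse we need one construction. Given an $\alpha$-admissible module $M$ over $\FF_\ell$, let $\alpha_M:\pi_1(C)\to G_M$ be the smallest quotient through which $\alpha$, the action on $M$ and all cocycles in $Z^1(\pi_1(C),M)$ factor. It is finite, and $z(G_M,M)=z(\pi_1(C),M)$. The kernel of $G_M\to G$ is an extension of a prime-to-$p$ group by an $\ell$-group, so its order is prime to $p$.

\begin{lm}\label{obstruct}
Suppose that $\alpha(\Pi)=G$, and let $\nu\ge0$ be an integer with $\nu>\kappa(\Pi,\alpha)$.
\begin{enumerate}
\item There is an embedding problem $(\alpha,\phi)$ of deficiency at most $\nu$ for which $\Pi$ is not effective.
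\item If the index of $\Pi$ is a power of $p$, there is an embedding problem $(\alpha_M,\phi')$ with $\mu=\nu$ which restricts to $\Pi$ and for which $\Pi$ is not effective.
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{kappa} there is an $\alpha$-admissible $M$ with
\[
z(\Pi,M)<z(\pi_1(C),M)+\nu\dim M.
\]
Put $V=\FF_\ell[G_M]^\nu$ and $\Gamma=V\rtimes G_M$. Then $Z^1(\Gamma,M)=Z^1(G_M,M)\oplus\Hom_{G_M}(V,M)$ has dimension $z(\pi_1(C),M)+\nu\dim M$.

If $\lambda:\Pi\to\Gamma$ were a surjective lift of $\alpha|_\Pi$, this space would embed in $Z^1(\Pi,\lambda^*M)$. By Lemma \ref{indep} the latter has dimension $z(\Pi,M)$, a contradiction. Since $\Gamma$ is generated by $G_M$ and $\nu$ further elements, (1) follows.

The index of $\alpha_M(\Pi)$ in $G_M$ divides both the index of $\Pi$ and the order of $\ker(G_M\to G)$. In the situation of (2) it is therefore $1$. The relative rank of $V$ in $\Gamma$ is its number of generators as a $G_M$-module, namely $\nu$. So the projection $\phi':\Gamma\to G_M$ has the required properties.
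\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Lemma \ref{obstruct} shows that (1) implies (2). Assume (2), and let $(\alpha,\phi)$ have deficiency at most $\nu$. By the theorem of Pop and Harbater, a proper solution on $\Pi$ modulo $p(H)$ lifts to a proper solution. So we may assume that $H$ has order prime to $p$.

Let $\Phi=\pi_1(C)*\hat F_\nu$, with $\hat F_\nu$ free profinite of rank $\nu$. By the definition of deficiency, some weak solution $\gamma:\pi_1(C)\to\Gamma$ extends to an epimorphism $\Phi\to\Gamma$. Choose normal subgroups $H=H_0\supset H_1\supset\dots\supset H_m=1$ of $\Gamma$ with each $H_i/H_{i+1}$ minimal normal in $\Gamma/H_{i+1}$.

Suppose that $\alpha|_\Pi$ has a surjective lift $\lambda$ to $Q=\Gamma/H_i$; this holds for $i=0$. For any non-zero $Q$-module $M$, the module $\gamma^*M$ is $\alpha$-admissible. Lemma \ref{indep} and \eqref{kappa} give
\[
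z(\Pi,\lambda^*M)=z(\Pi,\gamma^*M)\ge z(\pi_1(C),\gamma^*M)+\nu\dim M=z(\Phi,M).
\]
By Proposition \ref{compare}, $\lambda$ has a surjective lift to $\Gamma/H_{i+1}$. Induction on $i$ completes the proof.
\end{proof}

\section{Bounds for general curves}\label{general}

\begin{lm}\label{swan}
If $\alpha(\Pi)=G$, then $n_D-n_C-\sum_xc_x\le\kappa(\Pi,\alpha)\le n_D-n_C$.
\end{lm}

\begin{proof}
The trivial module gives the upper bound. For the lower bound let $M$ be $\alpha$-admissible, and let $I$ be an inertia group at $x$ which realizes $c_x$. Then $J=I\cap\Pi$ is an inertia group at a point $x'\in Z$ above $x$. The Herbrand function $\psi$ of the local extension satisfies $\psi'\ge1$ and $J^{\psi(u)}=I^u\cap\Pi$ \cite[Chapter IV]{Se79}. Hence
\[
\Sw_{x'}(M)=\int_0^\infty\codim M^{I^u\cap\Pi}\;\psi'(u)\,du\ge\int_0^\infty\codim M^{I^u\cap\Pi}\,du.
\]
For $u>0$, the image of $I^u$ in $G\times\mathrm{GL}(M)$ is a $p$-group, so it injects into $G$ by admissibility. Thus $M^{I^u\cap\Pi}=M^{I^u}$ whenever $\alpha(I^u\cap\Pi)=\alpha(I^u)$. It follows that $\Sw_{x'}(M)\ge\Sw_x(M)-c_x\dim M$. Now sum over $x$.
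\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
If $\mu=0$, every weak solution on $\Pi$ is proper modulo $p(H)$, so $\Pi$ is effective. Assume $\mu\ge1$. Then $n_D\ge2$ in all three cases, and by Theorem \ref{threshold} it suffices to show that $\mu\le\kappa:=\kappa(\Pi,\alpha)$. In case (1) this is Lemma \ref{swan}.

Let $\sigma$ be the total Swan conductor of the permutation module on $\pi_1(C)/\Pi$, and put $c=\sum_xc_x$. By \eqref{GOS} and \eqref{shapiro},
\begin{equation}\label{RH}
n_D-n_C=(d-1)(n_C-1)+\sigma.
\end{equation}
Let $I$ be an inertia group at $x$, and let $0<u<c_x$. No conjugate of $I^u$ lies in $\Pi$, for otherwise $c_x\le u$. So the pro-$p$ group $I^u$ has no fixed point on $\pi_1(C)/\Pi$, and it has at most $d/p$ orbits. Therefore
\[
\sigma\ge\frac{d(p-1)}{p}\,c,\qquad\text{and } d\ge p\text{ if }c>0.
\]
In particular $c\le\sigma/(p-1)$. Lemma \ref{swan} and \eqref{RH} give
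\[
\kappa\ge(d-1)(n_C-1)+\frac{p-2}{p-1}\,\sigma.
\]
This settles (3). If $n_C\ge1$, it also gives $\kappa\ge\frac{p-2}{p-1}(n_D-n_C)$, which settles (2) for $C\not\cong\Aff^1$.

For $C=\Aff^1$ it is enough, by Lemma \ref{swan}, to show that $(p-1)(c-1)\le n_D$. This is clear if $c\le p/(p-1)$. Otherwise
\[
n_D=\sigma-d+1\ge d\left(\frac{p-1}{p}\,c-1\right)+1\ge(p-1)(c-1).\qedhere
\]
\end{proof}

Kumar showed that effectiveness passes to subgroups of index prime to $|H|$ to which $\cE$ restricts \cite[Corollary 5]{Ku}. The case $\nu=0$ of Theorem \ref{threshold} removes the condition on the index.

\begin{cor}\label{inherit}
Let $\Pi=\pi_1(D)$ be an open subgroup of an effective subgroup for $\cE$, with $n_D\ge2$. If $\cE$ restricts to $\Pi$, then $\Pi$ is effective.
\end{cor}

\begin{proof}
We may assume that the larger subgroup is $\pi_1(C)$, so that $\cE$ has deficiency $0$. It suffices to show that $z(\Pi,M)\ge z(\pi_1(C),M)$ for every $\alpha$-admissible $M$. We use induction on the index of $\Pi$. If $\alpha_M(\Pi)=G_M$, the inequality follows by inflation.

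Otherwise $\Pi'=\alpha_M^{-1}(\alpha_M(\Pi))=\pi_1(D')$ is a proper subgroup of index prime to $p$. Each wild inertia group then has a conjugate inside $\Pi'$, so all $c_x$ vanish for $\Pi'$. Since $n_{D'}\ge n_C$, Lemma \ref{swan} gives $z(\Pi',M)\ge z(\pi_1(C),M)$. By induction, $z(\Pi,M)\ge z(\Pi',M)$.
\end{proof}

\section{The case of the affine line}\label{line}

Let $C=\Aff^1$ and let $\Pi$ be normal of index $p$. The cover $D$ has an equation $w^p-w=f(x)$, where the degree $r$ of $f$ is prime to $p$. Its upper jump is $r$, and $n_D=2g_Z=(p-1)(r-1)$.

\begin{cor}\label{affine}
If $\cE$ restricts to $\Pi$, then $\Pi$ is effective in each of the following cases.
\begin{enumerate}
\item $\mu\le2g_Z-r$.
\item $p\ge5$ and $\mu\le g_Z$.
\item $\mu\le2g_Z$ and $r$ is not an upper jump of the $G$-cover.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\mu\ge1$, so $r\ge2$ and $n_D\ge2$. Since $c_\infty\le r$, part (1) follows from Theorem \ref{bounds}(1). For $p\ge5$ we have $g_Z\ge2(r-1)\ge r$, so (2) follows from (1).

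In case (3), choose $v>r$ with $\alpha(I^v)=\alpha(I^r)$. For $0<u\le r$ we have $I^u=(I^u\cap\Pi)I^r$ and $I^v\subset I^u\cap\Pi$. Hence $\alpha(I^u\cap\Pi)=\alpha(I^u)$. So $c_\infty=0$, and Theorem \ref{bounds}(1) applies.
\end{proof}

\begin{rmk}
Case (3) recovers the known result quoted in the introduction. For $p\ge5$, Theorem \ref{bounds}(2) shows more generally that $g_Z\ge\max(\mu,2)$ suffices for \emph{every} open subgroup of $\pi_1(\Aff^1)$ to which $\cE$ restricts, whatever its index.
\end{rmk}

\section{Existence of non-effective subgroups}\label{examples}

Suppose that the index of $\Pi$ is a power of $p$ and that all $c_x$ vanish. Then $\kappa(\Pi,\alpha)=n_D-n_C$ by Lemma \ref{swan}, and Lemma \ref{obstruct}(2) shows that the bound in Theorem \ref{bounds}(1) cannot be raised. We now treat the opposite extreme, where $D$ absorbs as much ramification as possible.

\begin{pro}\label{sharp}
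\begin{enumerate}
\item Let $p$ be odd and let $C$ be any affine curve. There are normal subgroups $\Pi=\pi_1(D)$ of index $p$, with $n_D$ arbitrarily large, and embedding problems restricting to $\Pi$ for which $\Pi$ is not effective and
\[
\mu=n_D-n_C-\sum_xc_x+1=\frac{p-2}{p-1}(n_D-n_C)+n_C.
\]
\item Let $p=2$. For every subgroup $\Pi\subset\pi_1(\Aff^1)$ of index $2$ with $g_Z\ge1$, there is an embedding problem with $\mu=1$ which restricts to $\Pi$ and for which $\Pi$ is not effective.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Choose a finite separable map $C\to\Aff^1$, of degree $N$ say, and a prime $\ell>\max(N,3)$ with $\ell\equiv1+p\pmod{p^2}$. The group $G=\mathrm{SL}_2(\FF_\ell)$ is perfect and quasi-$p$. Its Sylow $p$-subgroups have order $p$ and fix no non-zero vector of $M=\FF_\ell^2$. It is generated by elements of order $\ell$, so it has no proper subgroup of index at most $N$.

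By \cite{Ra94} there is a connected \'etale $G$-cover of $\Aff^1$. Pull it back by $x\mapsto x^m$, where $m$ is prime to $p$ and divisible by the tame ramification index at infinity. The cover stays connected because $G$ is perfect. Its inertia groups now have order $p$, and the jump $r$ can be made as large as we wish. The local extension at infinity is given by $w^p-w=f(x)$ for a polynomial $f$ of degree $r$. This equation also defines a character $\pi_1(\Aff^1)\to\ZZ/p\ZZ$.

Let $\alpha:\pi_1(C)\to G$ and $\chi:\pi_1(C)\to\ZZ/p\ZZ$ be the pullbacks to $C$. The image of $\alpha$ has index at most $N$, so $\alpha$ is onto. If $(p-1)(r-1)>2g_X$, then $\chi$ is non-trivial, since $X$ cannot dominate a curve of larger genus. Put $\Pi=\ker\chi$. Then $n_D\ge(p-1)(r-1)$, and $\alpha(\Pi)=G$ because $G$ is perfect.

On every inertia group, $\alpha$ and $\chi$ have the same kernel. Let $r_x$ be the jump of $\chi$ at $x$, taken to be $0$ if $\chi$ is unramified there. Then
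\[
c_x=r_x,\qquad\Sw_C(M)=2\sum_xr_x,\qquad\Sw_D(M)=0.
\]
With Lemma \ref{swan} this gives $\kappa(\Pi,\alpha)=n_D-n_C-\sum_xr_x$. Also $n_D-n_C=(p-1)(n_C-1+\sum_xr_x)$, by \eqref{RH}. Apply Lemma \ref{obstruct}(2) with $\nu=\kappa(\Pi,\alpha)+1$. Replacing $\alpha$ by the map $\alpha_M$ of that lemma does not change the $c_x$, since $G_M\to G$ has kernel of order prime to $p$.

(2) Let $D$ be given by $w^2-w=f(x)$, with $\deg f=r\ge3$ odd. Let $\alpha$ be the character defined by $w^2-w=f(x)+x$, and let $M$ be the associated sign module over $\FF_3$. Then $\alpha(\Pi)=\ZZ/2\ZZ$ and $\Sw_C(M)=r$. On $\Pi$ the character $\alpha$ agrees with the one defined by $w^2-w=x$. Its jump $1$ is less than $r$, so $\Sw_D(M)=1$. As $n_D=r-1$, we get $\kappa(\Pi,\alpha)\le0$. Apply Lemma \ref{obstruct}(2) with $\nu=1$.
\end{proof}

For $C=\Aff^1$ and odd $p$, the examples in (1) have $\mu=2g_Z-r+1$, so Corollary \ref{affine}(1) is optimal. For $p=3$ this value is $g_Z$. Together with (2) and Corollary \ref{affine}(2), this shows that the inequality $g_Z\ge\mu$ alone guarantees effectiveness of the normal subgroups of index $p$ in $\pi_1(\Aff^1)$ to which $\cE$ restricts if and only if $p\ge5$.

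\end{document}
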